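\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[numbers]{natbib}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Analysis of General Yankee Swap\\ under Matroid Rank Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the General Yankee Swap algorithm of Viswanathan and Zick, which divides indivisible goods among agents with matroid rank valuations. Their main theorem states that the algorithm optimizes every justice criterion that respects Pareto dominance and has a suitable gain function, and that it resolves ties between optima lexicographically. We give a short proof of the full theorem from the definition of a matroid rank function. The agents who cannot reach an unallocated good form a growing set, and no allocation gives this set more total utility than the algorithm does. These inequalities are enough to compare the output with any other allocation, without ever modifying that allocation.
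\end{abstract}

\section{Introduction}
Consider a department that hands out seminar seats one at a time. On her turn, a student may claim a free seat. She may also claim an occupied one, provided that its holder can be compensated with another seat, and so on down a chain that ends at a free seat. This is the Yankee Swap procedure \cite{VZswap}. Viswanathan and Zick \cite{VZgeneral} proved that, under matroid rank valuations, the department can optimize many fairness objectives merely by choosing whose turn comes next. Weighted leximin, weighted Nash welfare and weighted $p$-mean welfare are all covered.

Their proof is considerably more intricate than their algorithm. We derive the theorem from one property of the procedure:
\begin{quote}
\textit{at every moment, the agents who are unable to move already have the largest total utility that any allocation could give them.}
\end{quote}

\subsection{Our Contribution}
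We prove the main theorem of \cite{VZgeneral} (Theorem 3.2 there, Theorem~\ref{thm:main} here) for the same algorithm and under the same hypotheses, including vector-valued gain functions and the lexicographic guarantee. The proof uses no outside result.

The original argument starts from an optimal allocation, singles out two agents by extremal choices, and improves the optimum along a path in its own exchange graph. It imports three lemmas: every allocation can be made non-redundant; shortest paths transfer utility between any two agents; and, given two allocations, every agent with a deficit has a path to an agent with a surplus. The last two together form an \emph{exchange property} of achievable utility vectors.

We neither prove nor use an exchange property. Of the three lemmas we need only the special case of the second which says that a step of the algorithm works as intended (Lemma~\ref{lem:augment}). The rest of the proof is one count of goods (Lemma~\ref{lem:blocked}) and one induction on integer vectors. Utilitarian optimality, which takes a second exchange argument in \cite{VZgeneral}, is a special case of the count.

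\subsection{Our Techniques}
Call an agent \emph{blocked} if it has no transfer path to an unallocated good. The sets of blocked agents seen during a run form a chain, and each of them gives an upper bound on the total utility of its members. We then forget the goods and show that the output is at least as good as \emph{every} nonnegative integer vector obeying these bounds, whether or not some allocation achieves it. This stronger claim is easier to prove. Moving a unit of utility within an allocation requires finding and executing a path, whereas moving a unit within a vector only requires checking nested sums.

\subsection{Related Work}
The closest work is \cite{VZgeneral}; our numbering and comparisons refer to its arXiv version. The lemmas it imports come from Benabbou et al.\ \cite{BCIZ}, Barman and Verma \cite{BV}, and \cite{VZswap}. The framework has since been extended to bivalued valuations \cite{CVZ} and to hierarchies of agents \cite{LBBM}. Suksompong and Teh \cite{ST} give another algorithm for weighted additive welfarist rules with concave functions; their analysis also rests on exchange lemmas for pairs of allocations.

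Classical optimization suggests a second route. Achievable utility vectors are the integer points of a polymatroid, and Federgruen and Groenevelt \cite{FG} show that the greedy algorithm optimizes weakly concave objectives over such sets. Written out in full, this route needs Lemma~\ref{lem:augment}, a converse stating that an agent without a path cannot gain at no cost to the others, the polymatroid property, and the greedy argument. In our proof, Lemma~\ref{lem:blocked} takes the place of both the converse and the polymatroid property.

Our ingredients have classical sources. Lemma~\ref{lem:augment} is the standard augmentation step of matroid partitioning, and Lemma~\ref{lem:blocked} adapts the reachability count behind the matroid union formula; see Edmonds \cite{Edmonds}, Knuth \cite{Knuth} and Schrijver \cite[Chapter 42]{Schrijver}. Chains of tight sets serve as optimality certificates in the work of Fujishige \cite{Fujishige} and of Frank and Murota \cite{FM}. Comparing vectors through a sequence of transfers is familiar from majorization \cite{HLP}. What we add is the observation that the blocked sets of a run supply such a chain directly, and that this chain suffices for every criterion in the framework.

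\section{Preliminaries}
We follow the notation of \cite{VZgeneral}. There are agents $N=\{1,\dots,n\}$ and a set $G$ of $m$ goods. We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$. Agent $h$ has a valuation $v_h$ on subsets of $G$, with marginal values $\Delta_h(S,g)=v_h(S+g)-v_h(S)$. Each $v_h$ is a \emph{matroid rank function}: $v_h(\emptyset)=0$, all marginal values are $0$ or $1$, and $\Delta_h(S,g)\ge\Delta_h(S',g)$ whenever $S\subseteq S'$ (submodularity).

An \emph{allocation} $X=(X_0,X_1,\dots,X_n)$ partitions $G$ into the agents' bundles and a pool $X_0$ of unallocated goods. Its \emph{utility vector} is $(v_1(X_1),\dots,v_n(X_n))$. It is \emph{non-redundant} if $v_h(X_h)=|X_h|$ for every $h\in N$. In that case $v_h(S)=|S|$ for all $S\subseteq X_h$, since marginal values are at most $1$.

For a given agent $h$, we say that $S$ \emph{spans} $A$ if $\Delta_h(S,g)=0$ for all $g\in A$. Every set spans its own subsets.

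\begin{obs}\label{obs:span}
If $S$ spans $A$ for agent $h$, then $v_h(S\cup A)=v_h(S)$, and every good $g$ with $\Delta_h(S,g)=1$ has $\Delta_h(A,g)=1$.
\end{obs}
\begin{proof}
By submodularity, adding the goods of $A$ to $S$ one at a time never raises the value. Consequently, $\Delta_h(A,g)\ge\Delta_h(S\cup A,g)\ge v_h(S+g)-v_h(S)=1$.
\end{proof}

\subsection{Item Exchange Graph}
Let $X$ be non-redundant. Its \emph{exchange graph} has vertex set $G$. For $h\in N$, it has an edge from $g\in X_h$ to $g'\neq g$ when $v_h(X_h-g+g')=v_h(X_h)$, that is, when $\Delta_h(X_h-g,g')=1$. (The graph in \cite{VZgeneral} also has edges leaving $X_0$, which no shortest path to $X_0$ uses.)

Let $F_i(X)=\{g:\Delta_i(X_i,g)=1\}$. Agent $i$ is \emph{blocked} in $X$ if there is no path from $F_i(X)$ to $X_0$; a single vertex counts as a path. To \emph{augment} along such a path $(g_1,\dots,g_k)$ is to give $g_1$ to $i$ and, for each $a>1$, to give $g_a$ to the agent who holds $g_{a-1}$ in $X$.

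\begin{lemma}\label{lem:augment}
Let $X$ be non-redundant. Augmenting along a shortest path from $F_i(X)$ to $X_0$ yields a non-redundant allocation in which $i$ has one more unit of utility and all other utilities are unchanged.
\end{lemma}
\begin{proof}
Let the path be $(g_1,\dots,g_k)$; only its last good is in $X_0$. Remove all of its goods from their bundles, which leaves each agent's value equal to its bundle size. Now hand them to their recipients in the order $g_k,\dots,g_1$.

Suppose that $g_a$ goes to agent $h$. Put $S=X_h$ if $a=1$, and $S=X_h-g_{a-1}$ otherwise. Then $\Delta_h(S,g_a)=1$. Moreover, $S$ spans $\{g_{a+1},\dots,g_k\}$, or else the path could be shortened. The current bundle of $h$ lies in $S\cup\{g_{a+1},\dots,g_k\}$, so by Observation~\ref{obs:span}, receiving $g_a$ raises its value by $1$. Values therefore remain equal to sizes. In the end, each agent has received one good for each good removed, and $i$ has also received $g_1$.
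\end{proof}

\subsection{Justice Criteria}
For a vector $x\in\Z^n_{\ge0}$ and a set $B\subseteq N$, let $x(B)=\sum_{h\in B}x_h$. The $h$-th unit vector is $e_h$, and $x\le y$ is meant coordinatewise. A vector \emph{lexicographically dominates} another if it is larger in the first coordinate where they differ.

A \emph{justice criterion} $\Psi$ is a complete and transitive relation $\succeq_\Psi$ on $\Z^n_{\ge0}$. We write $\succ_\Psi$ for strict preference and $=_\Psi$ for a tie. Allocations are compared, both under $\Psi$ and lexicographically, through their utility vectors.

\section{General Yankee Swap}
Algorithm~\ref{alg:gys} is the algorithm of \cite{VZgeneral}. It is guided by a \emph{gain function} $\phi$, which assigns a value $\phi(x,i)\in\R^b$ to each $x\in\Z^n_{\ge0}$ and $i\in N$. Gains are compared lexicographically.

\begin{algorithm}[ht]
\caption{General Yankee Swap \cite{VZgeneral}}\label{alg:gys}
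\DontPrintSemicolon
$X\gets(G,\emptyset,\dots,\emptyset)$ and $U\gets N$\;
\While{$U\neq\emptyset$}{
  let $x$ be the utility vector of $X$\;
  select $i\in U$ with the largest $\phi(x,i)$, taking the least index in a tie\;
  \eIf{$i$ is blocked in $X$}{
    $U\gets U-i$\;
  }{
    augment $X$ along a shortest path from $F_i(X)$ to $X_0$\;
  }
}
\Return $X$\;
\end{algorithm}

\subsection{Sufficient Conditions}
The hypotheses of \cite{VZgeneral} are the following, for all $x,y\in\Z^n_{\ge0}$ and $i,j\in N$.
\begin{description}
\item[(C1)] If $x\ge y$ and $x\ne y$, then $x\succ_\Psi y$.
\item[(C2)] There is a gain function $\phi$ with two properties.
\begin{description}
\item[(G1)] If $\phi(x,i)\ge\phi(x,j)$, then $x+e_i\succeq_\Psi x+e_j$, with a tie exactly when the two gains are equal.
\item[(G2)] If $x_i\le y_i$, then $\phi(x,i)\ge\phi(y,i)$, with equality when $x_i=y_i$.
\end{description}
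\end{description}

\subsection{Analysis}
We begin with the property announced in the introduction.

\begin{lemma}\label{lem:blocked}
Let $B$ be the set of all blocked agents in a non-redundant allocation $X$. Every allocation $Y$ satisfies $\sum_{h\in B}v_h(Y_h)\le\sum_{h\in B}v_h(X_h)$.
\end{lemma}
\begin{proof}
Let $L\supseteq X_0$ be the set of goods that have a path to $X_0$. An agent $h$ is blocked exactly when $X_h$ spans $L$. If $g\in X_h\setminus L$, then $g$ has no edge into $L$, so $X_h-g$ spans $L$. Then $X_h$ spans $L$ as well. Thus all goods outside $L$ are held by blocked agents.

Fix $h\in B$ and add the goods of $X_h\setminus L$ to $L$ one at a time. Just before $g$ is added, the current set lies in $L\cup(X_h-g)$ and is therefore spanned by $X_h-g$. Since $\Delta_h(X_h-g,g)=1$, Observation~\ref{obs:span} shows that each addition raises $v_h$ by $1$. Hence
\[
v_h(L)+|X_h\setminus L|=v_h(L\cup X_h)=v_h(X_h),
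\]
where the last equality holds because $X_h$ spans $L$. On the other hand, $v_h(Y_h)\le v_h(L)+|Y_h\setminus L|$, as marginal values are $0$ or $1$. Summing over $B$ gives
\[
\sum_{h\in B}v_h(Y_h)\le\sum_{h\in B}v_h(L)+|G\setminus L|=\sum_{h\in B}v_h(X_h).\qedhere
\]
\end{proof}

Now consider a run of the algorithm. By Lemma~\ref{lem:augment}, the allocation stays non-redundant, and each iteration either adds $e_i$ to the utility vector or removes $i$ from $U$, where $i$ is the selected agent. So the run ends after $T\le m+n$ iterations. Let $x^t$ be the utility vector and $B_t$ the set of blocked agents at \emph{time} $t$, that is, after $t$ iterations. We have $0=x^0\le x^1\le\dots\le x^T$.

\begin{lemma}\label{lem:chain}
$B_0\subseteq B_1\subseteq\dots\subseteq B_T=N$, and every agent outside $B_t$ is in $U$ at time $t$.
\end{lemma}
\begin{proof}
If $h\in B_t\setminus B_{t+1}$, then Lemma~\ref{lem:augment} gives an allocation with utility vector $x^{t+1}+e_h$. Its total on $B_t$ exceeds $x^t(B_t)$, contradicting Lemma~\ref{lem:blocked}. So blocked agents stay blocked. The other claims follow because only blocked agents leave $U$, and $U$ ends up empty.
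\end{proof}

We can now prove the main theorem.

\begin{theorem}[Viswanathan and Zick \cite{VZgeneral}]\label{thm:main}
Suppose that valuations are matroid rank functions and that $\Psi$ satisfies (C1) and (C2) with gain function $\phi$. Then General Yankee Swap returns a $\Psi$-maximizing allocation. This allocation lexicographically dominates every $\Psi$-maximizing allocation with a different utility vector.
\end{theorem}
\begin{proof}
Write $y\unrhd z$ if $y\succ_\Psi z$, or if $y=_\Psi z$ and $y$ equals or lexicographically dominates $z$. This relation is transitive. Let $x=x^T$. By Lemma~\ref{lem:blocked} and $x^t\le x$, the utility vector $z$ of any allocation satisfies
\begin{equation}\label{eq:bounds}
z(B_t)\le x(B_t)\qquad\text{for } t=0,\dots,T.
\end{equation}
Both claims follow if we show that $x\unrhd z$ for \emph{every} $z\in\Z^n_{\ge0}$ satisfying \eqref{eq:bounds}. We use induction on the surplus $\sum_{h\in N}\max\{z_h-x_h,0\}$. If the surplus is zero, then $z\le x$ and (C1) applies.

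Otherwise, let $t$ be the first time at which $B_t$ contains an agent $i$ with $z_i>x_i$; it exists because $B_T=N$. By \eqref{eq:bounds}, $B_t$ also contains an agent $j$ with $z_j<x_j$. The vector $z'=z-e_i+e_j$ has a smaller surplus than $z$, and it still satisfies \eqref{eq:bounds}. Indeed, for $r\ge t$ the set $B_r$ contains both $i$ and $j$, while for $r<t$ every $h\in B_r$ has $z'_h\le x_h$. By induction $x\unrhd z'$, so it remains to show that $z'\unrhd z$.

Since $z_j<x_j$, there is a time $s$ at which $j$ was selected and went on to raise its utility from $z_j$ to $z_j+1$. As $j\notin B_s$ and $j\in B_t$, we have $s<t$. By the choice of $t$, we get $i\notin B_s$, so $i$ was in $U$ when $j$ was selected. The vector $w=z-e_i$ has $w_j=x^s_j$ and $w_i\ge x_i\ge x^s_i$. Therefore (G2) and the selection rule give
\[
\phi(w,j)=\phi(x^s,j)\ge\phi(x^s,i)\ge\phi(w,i).
\]
By (G1), $z'=w+e_j\succeq_\Psi w+e_i=z$. In case of a tie, all four gains are equal. The selection rule then forces $j<i$, so $z'$ lexicographically dominates $z$. In either case, $z'\unrhd z$.
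\end{proof}

The vectors visited by the induction need not come from allocations.

\begin{example}
Take four agents with binary additive valuations who approve $\{g_1\}$, $\{g_2\}$, $\{g_1,g_3\}$ and $\{g_2,g_4\}$, respectively, and let $\phi(x,i)=-x_i$. The algorithm returns $x=(1,1,1,1)$, and $B_t=\{1,\dots,t\}$ for $t\le4$. Starting from the achievable vector $(0,0,2,2)$, the induction may move to $(0,1,1,2)$ and then to $x$. No allocation achieves the middle vector, since agents $2$ and $4$ would both need $g_2$.
\end{example}

\section{Applying the Analysis}
Two other known results follow with little extra work.

\begin{corr}[{\cite[Proposition 3.4]{VZgeneral}}]
Whatever gain function is used, General Yankee Swap maximizes the sum of the agents' utilities.
\end{corr}
\begin{proof}
Lemmas~\ref{lem:blocked} and~\ref{lem:chain} assume nothing about $\phi$. Apply Lemma~\ref{lem:blocked} to the output, where $B_T=N$.
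\end{proof}

The proof of Theorem~\ref{thm:main} never uses the completeness of $\succeq_\Psi$. For any reflexive and transitive relation satisfying (C1) and (C2), it shows that the output is at least as good as every allocation. One such relation is \emph{Lorenz dominance}: $y\succeq z$ if, for every $k$, the $k$ smallest entries of $y$ sum to at least as much as those of $z$. We thus recover the following result, and with it the existence of Lorenz dominating allocations, first proved by Babaioff, Ezra and Feige \cite{BEF}.

\begin{corr}[\cite{VZswap}]
With $\phi(x,i)=-x_i$, the output of General Yankee Swap Lorenz dominates every allocation.
\end{corr}
\begin{proof}
Conditions (C1) and (G2) are immediate. For (G1), sort $x$ in ascending order. Adding $1$ to an entry of value $c$ adds $1$ to the prefix sums from the last position holding $c$ onward, and changes no others. This position depends only on $c$, and it is strictly earlier for smaller $c$.
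\end{proof}

\section{Conclusions and Future Work}
The correctness of General Yankee Swap follows from the nested bounds that its blocked agents impose on all allocations. We have not revisited the strategyproofness and query complexity results of \cite{VZgeneral}, which are separate theorems. Their proof of strategyproofness compares two runs by exchange arguments, and it would be interesting to know whether comparing the two chains of blocked sets gives a shorter one.

\end{document}
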